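\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{invariant}{Invariant}

\newcommand{\setlvl}{\texttt{set-level}}
\newcommand{\match}{\texttt{match}}
\newcommand{\unmatch}{\texttt{unmatch}}
\newcommand{\drain}{\texttt{drain}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1~}}

\title{Fully Dynamic Maximal Matching via Overflowing Buckets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Solomon [FOCS'16] proved that a maximal matching can be maintained under $t$ edge insertions and deletions in linear space and total time $O(t)$, both in expectation and with high probability.

We give a simpler proof of this theorem, based on an algorithm with a single repair rule. Every vertex sorts its edges into buckets of capacities $1,8,64,\ldots$, and when a bucket fills up, a random edge of that bucket enters the matching. The algorithm uses no edge orientation, no search for a level and no recursion. Its runtime is bounded by one counting inequality and one application of Hoeffding's lemma. After a short deterministic degree reduction, the probability that the runtime exceeds $O(t)$ is at most $e^{-\sqrt t}$, where the original proof gave an inverse polynomial.
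\end{abstract}

\section{Introduction}

\head{1.1~ Dynamic maximal matching.}
Let $G$ be a simple graph on $n$ fixed vertices, which initially has no edges and then undergoes $t$ \emph{updates}, each inserting or deleting one edge. We write $m$ for the current number of edges. The task is to have a maximal matching of $G$ after every update. Such a matching has at least half the maximum size, and its endpoints form a 2-approximate vertex cover. Throughout, the adversary is \emph{oblivious}: the update sequence is fixed before the algorithm tosses any coin.

Following work of Onak and Rubinfeld \cite{OR10} on approximate matchings, Baswana, Gupta and Sen \cite{BGS11} solved the problem in expected total time $O(t\log n)$. Solomon \cite{Sol16} obtained the optimal bound $O(t)$, in expectation and with high probability (w.h.p.), using $O(n+m)$ space. The meaning of ``w.h.p.'' is specified in \cite[App.\ C]{Sol16}: the runtime is $O(t)$ except with probability polynomially small in $t$, and it is $O(t+\sqrt t\log n)$ except with probability polynomially small in $n$.

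We know of two later proofs of constant update time, both in greater generality. Assadi and Solomon \cite{AS21} extended Solomon's approach to hypergraphs. Blelloch and Brady \cite{BB25} gave a parallel batch-dynamic algorithm with a streamlined charging argument; their bound on the work is in expectation.

\head{Our contribution.}
We reprove Solomon's theorem in full, including the high probability and space bounds (Theorem \ref{main}). For every $\lambda>0$, our algorithm runs in time $O(t+\lambda\sqrt t)$ with probability at least $1-e^{-\lambda}$, which implies both guarantees above. It does not need to know $t$. The only outside result that we use is Hoeffding's lemma.

\head{1.2~ Our and previous techniques.}
The algorithms of \cite{Sol16,AS21,BB25} assign levels to vertices and are \emph{lazy}: a vertex may accumulate far more edges than its level can pay for. Creating or destroying a matched edge may then be very expensive, and the algorithm has to react by creating further matched edges to absorb the cost. In \cite{Sol16} this leads to a recursive level-rising mechanism, and to an analysis that passes debts along the recursion. In our algorithm the accumulation never happens. Each operation has a worst-case cost bounded in terms of its level, so this part of the algorithm and of the proof disappears. The probabilistic part also shrinks. We need no recursive costs, no classification of epochs as short or long, and no union bound over levels, and a single estimate gives both the expectation and the tail.

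Several ingredients come from earlier work. Levels, random mates of lower level, and natural and induced epochs are from \cite{BGS11}. What we call the rank of an epoch is the ``uninterrupted duration'' of \cite{Sol16}. Bounding the induced epochs in aggregate follows \cite{BB25}. Lists of incident edges indexed by level appear in \cite{BCH17}, a stability condition that is tested for each level separately appears in the set cover algorithm of \cite{GKKP17}, and displaced edges are treated as new insertions in \cite{AS21}. For the high probability bound we use the threshold $\sqrt t$ of \cite{Sol16} and the bounded degree sparsifier of \cite{Sol18}. To our knowledge, the new points are the overflow rule, with the short analysis that it permits, and the observation that under this rule the sparsifier preserves exact maximality.

\section{A High-Level Technical Overview}

\head{The basics.}
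The costly update is the deletion of a matched edge. If this edge was drawn uniformly from a set of $s$ edges, then an oblivious adversary deletes about $s/2$ of them, on average, before reaching it. We may therefore spend $O(s)$ time on such an edge. Matching it may force two other edges out of the matching, which is affordable provided that they were drawn from much smaller sets. The level of a matched edge records the logarithm of $s$.

\head{Previous schemes.}
Baswana et al.\ require, for every vertex $v$ and every $i$ above its level, that $v$ has fewer than $2^i$ neighbors of level \emph{less than} $i$. This keeps level changes cheap, but one edge takes part in logarithmically many of these counts. Solomon drops the requirement, and with it the bound on the cost of a level change.

\head{Our approach.}
We bound the number of edges at $v$ of level \emph{exactly} $i$, where an edge takes the level of its higher endpoint. An edge then takes part in just two counts. Since the bounds grow geometrically, they still control the number of edges at $v$ of level at most $i$.

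One difficulty remains. A level change moves many edges, and moving them together might violate many bounds, some by a wide margin. We therefore take the affected edges out of the structure and put them back \emph{one at a time}. Taking edges out violates nothing. Putting one edge back can only make the bounds at its two endpoints tight, and a tight bound supplies exactly what is needed to match at the next level: a large set of edges whose endpoints all have lower level.

\section{The Update Algorithm}\label{sec:alg}

We work in the word RAM model with random bits. As in \cite{Sol16}, the algorithm starts from the data structure of the empty graph, and a deletion comes with a pointer to the deleted edge. An edge that is deleted and later inserted again counts as a new edge. All choices described as arbitrary are made by a fixed deterministic rule.

\head{3.1~ Invariants and data structures.}
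We maintain a matching $M$ and an integer \emph{level} $\ell_v\ge0$ for each vertex $v$. A vertex not covered by $M$ is \emph{free}. The level of an edge $(u,v)$ is $\max\{\ell_u,\ell_v\}$. There is a global list $Q$ of \emph{pending} edges, which is empty between updates. Each vertex $v$ has a \emph{bucket} $B_v[i]$ of \emph{capacity} $8^i$ for every $i\ge0$.

\begin{invariant}\label{inv:level}
(a) Free vertices have level 0. The endpoints of an edge of $M$ have a common positive level, which is fixed while the edge stays in $M$.
(b) Every edge $(u,v)$, matched or not, is either pending and in no bucket, or lies in exactly the two buckets $B_u[i]$ and $B_v[i]$, where $i$ is its current level.
\end{invariant}

\begin{invariant}\label{inv:cap}
For all $v$ and $i$ we have $|B_v[i]|\le 8^i$. The inequality is strict except in the middle of an iteration of Procedure $\drain$ below.
\end{invariant}

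A bucket is a doubly linked list with a size counter, each edge points to its list entries, and each vertex points to its matched edge. Keeping the buckets of each vertex in an array lets us add or remove an edge in constant time. App.\ \ref{app:space} shows how to size these arrays so that the total space is $O(n+m)$.

\head{3.2~ Procedures $\setlvl$, $\match$ and $\unmatch$.}
\begin{itemize}
\item $\setlvl(v,j)$: Move all edges of $B_v[0],\ldots,B_v[\max\{\ell_v,j\}]$ to $Q$, removing each from both of its buckets. Then set $\ell_v\leftarrow j$.
\item $\match(f,j)$: Add $f$ to $M$, and call $\setlvl(v,j)$ for both endpoints $v$ of $f$.
\item $\unmatch(f)$: Remove $f$ from $M$, and call $\setlvl(v,0)$ for both endpoints $v$ of $f$.
\end{itemize}

\head{3.3~ Insertions and deletions.}
To insert an edge $e$, add it to $Q$. To delete an edge $e$, call $\unmatch(e)$ if $e\in M$, and then erase $e$ from $Q$ or from its buckets. In both cases, finish by calling $\drain$.

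\head{3.4~ Procedure $\drain$.}
\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
While $Q\neq\emptyset$:
\begin{enumerate}
\item Remove an arbitrary edge $e=(u,v)$ from $Q$. Let $i=\max\{\ell_u,\ell_v\}$, and add $e$ to $B_u[i]$ and $B_v[i]$.
\item If $|B_x[i]|=8^i$ for some $x\in\{u,v\}$, then for one arbitrary such $x$:
\begin{enumerate}
\item draw an edge $f$ from $B_x[i]$ uniformly at random;
\item call $\unmatch(g)$ for each $g\in M$ that shares an endpoint with $f$ (possibly $g=f$);
\item call $\match(f,i+1)$.
\end{enumerate}
\end{enumerate}
\end{minipage}}
\end{center}
An edge between two free vertices needs no special treatment. It fills a bucket of capacity $8^0=1$, and is thus matched at level 1.

\section{Analysis}

\head{4.1~ Invariants.}
Invariant \ref{inv:level}(a) holds because levels are changed only by $\match$ and $\unmatch$, and Step 2(b) frees both endpoints of $f$ before $f$ is matched. For Invariant \ref{inv:level}(b), consider an edge that $\setlvl(v,j)$ leaves in a bucket of $v$. Its level exceeds both $\ell_v$ and $j$, so it is the level of the other endpoint and does not change.

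For Invariant \ref{inv:cap}, note that buckets grow only in Step 1. Suppose that no bucket is full when an iteration starts. During the iteration only $e$ is added to buckets, so no capacity is exceeded. If some bucket becomes full, then Step 2(c) calls $\setlvl(x,i+1)$, because $x$ is an endpoint of $f$. After this call $B_x[i]$ is empty, so $e$ has left both of its buckets. Every bucket is now a subset of what it was before the iteration, and again none is full.

In particular, when $\drain$ returns, $Q$ and all the buckets $B_v[0]$ are empty. Hence no edge joins two free vertices, and $M$ is maximal.

\head{4.2~ Epochs.}
Each execution of Steps 2(a)--(c) creates an \emph{epoch}, which is \emph{alive} until $f$ is next unmatched. The \emph{center} of the epoch is $x$, its \emph{sample} is the content of $B_x[i]$ at the time of the draw, and its \emph{weight} is the size $8^i$ of the sample. Thus an edge matched at level $j$ has an epoch of weight $8^{j-1}$. An epoch is \emph{induced} if it is ended by Step 2(b). Otherwise it is \emph{natural}: it is ended by the deletion of its edge, or it is never ended.

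\begin{observation}\label{ob:weights}
(1) The epochs that are ended by the creation of an epoch of weight $s$ have total weight at most $s/4$.
(2) If at most $\tau$ edges have been inserted so far, then the epochs that are alive have total weight at most $2\tau$.
\end{observation}
\begin{proof}
(1) Let $s=8^i$. The drawn edge $f$ has level $i$, so both of its endpoints have level at most $i$. Step 2(b) therefore ends at most two epochs, each of weight at most $8^{i-1}$.

(2) These epochs have distinct centers, and every edge of a sample is incident on the center. So an edge belongs to at most two of their samples.
\end{proof}

By (1), every creation increases the total weight of the alive epochs by at least $3/4$. By (2), a call to $\drain$ thus creates at most $3t$ epochs. All other iterations shrink $Q$, so the call terminates. Let $N\le3t^2$ be the number of epochs created during the $t$ updates, let $s_1,\ldots,s_N$ be their weights in order of creation, and put $W=s_1+\cdots+s_N$.

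\head{4.3~ Charging the computation to epochs.}

\begin{lemma}\label{lem:cost}
The total runtime is $O(t+W)$.
\end{lemma}
\begin{proof}
Every call to $\setlvl$ starts or ends an epoch. An epoch of weight $s=8^i$ accounts for at most four calls, and in each of them $\max\{\ell_v,j\}=i+1$. By Invariant \ref{inv:cap}, such a call moves at most $1+8+\cdots+8^{i+1}<10s$ edges to $Q$, and it takes $O(s)$ time. Drawing the edge of the epoch, by walking along the bucket, takes $O(s)$ time too. The remaining work is constant per update and per iteration of $\drain$. Each iteration removes an edge from $Q$, and edges enter $Q$ at most $t+40W$ times.
\end{proof}

\head{4.4~ Natural versus induced epochs.}
Order all edges by their time of deletion, placing those that are never deleted last, in order of insertion. This order depends only on the update sequence. The \emph{prefix} of an epoch consists of its matched edge and of the edges of its sample that precede the matched edge. The \emph{rank} $r_k\in\{1,\ldots,s_k\}$ of the $k$th epoch is the size of its prefix.

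Ranks are half the weights on average. The next lemma says that when $W$ is much larger than $t$, their sum must fall far below this average.

\begin{lemma}\label{lem:rank}
For every outcome of the random draws, $\;r_1+\cdots+r_N\le 2t+W/4$.
\end{lemma}
\begin{proof}
By Observation \ref{ob:weights}(1), the induced epochs have total weight at most $W/4$, and hence total rank at most $W/4$.

Consider two natural epochs with the same center $x$. The earlier one is no longer alive when the edge of the later one is drawn, as otherwise Step 2(b) would end it. Being natural, it was ended by the deletion of its matched edge. By that time its whole prefix had been deleted, so this prefix is disjoint from the later sample. Thus the natural epochs centered at $x$ have pairwise disjoint prefixes, which consist of edges incident on $x$. There are at most $t$ edges, each with two endpoints, so the natural epochs have total rank at most $2t$.
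\end{proof}

\head{4.5~ Bounding the runtime.}
We use Hoeffding's lemma \cite{Hoe63}: a random variable $X$ with values in $[0,s]$ satisfies $\E\, e^{-\theta X}\le \exp(-\theta\,\E X+\theta^2s^2/8)$ for every real $\theta$.

\begin{lemma}\label{lem:prob}
Fix a sequence of at most $t$ updates during which no degree exceeds $\Delta\ge1$. Then $\E W\le16t$, and $\Prob(W\ge16t+8\lambda\Delta)\le e^{-\lambda}$ for every $\lambda>0$.
\end{lemma}
\begin{proof}
Set $s_k=r_k=0$ for $k>N$, and condition on the first $k-1$ draws. They determine whether there is a $k$th epoch and, if so, its sample. In that case $r_k$ is uniform in $\{1,\ldots,s_k\}$, so its mean is at least $s_k/2$. Also $s_k\le\Delta$. Hence, under this conditioning,
\[
\E\, e^{-r_k/\Delta}~\le~\exp\Big(-\frac{s_k}{2\Delta}+\frac{s_k^2}{8\Delta^2}\Big)~\le~\exp\Big(-\frac{3s_k}{8\Delta}\Big),
\]
and this is trivially true if there is no $k$th epoch. So each of the factors $\exp((3s_k/8-r_k)/\Delta)$, for $k=1,\ldots,3t^2$, has conditional mean at most 1 given the preceding draws, and their product has mean at most 1. By Lemma \ref{lem:rank}, $\sum_k(3s_k/8-r_k)\ge W/8-2t$. Therefore
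\[
\E\exp\Big(\frac{W-16t}{8\Delta}\Big)~\le~1.
\]
Jensen's inequality gives the first assertion, and Markov's inequality gives the second.
\end{proof}

With $\Delta=n$, Lemmas \ref{lem:cost} and \ref{lem:prob} already bound the runtime by $O(t)$ in expectation and by $O(t+n\log n)$ w.h.p. To remove the term $n\log n$, we run the same algorithm on a subgraph of small degree.

\begin{lemma}[Proof in App.\ \ref{app:degree}]\label{lem:degree}
A subgraph $H$ of $G$ with the following properties can be maintained deterministically, without knowledge of $t$, in total time $O(t)$ and space $O(n+m)$.
\begin{enumerate}
\item[(1)] $H$ undergoes at most $t$ updates, which depend only on the updates of $G$, and its degrees never exceed $32\sqrt t$.
\item[(2)] If the algorithm of Section \ref{sec:alg} is run on $H$, then after every update of $G$ its matching is maximal in $G$.
\end{enumerate}
\end{lemma}

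The updates of $H$ do not depend on the random draws, so Lemma \ref{lem:prob} applies to them with $\Delta=32\sqrt t$. Together with Lemma \ref{lem:cost} and the space bound of App.\ \ref{app:space}, this proves the theorem.

\begin{theorem}\label{main}
There is a randomized algorithm that maintains a maximal matching, and hence a 2-approximate maximum matching and a 2-approximate minimum vertex cover, of an initially empty $n$-vertex graph. It uses $O(n+m)$ space, where $m$ is the current number of edges. On any fixed sequence of $t$ edge insertions and deletions, its total runtime is $O(t)$ in expectation, and for every $\lambda>0$ it is $O(t+\lambda\sqrt t)$ with probability at least $1-e^{-\lambda}$.
\end{theorem}

Taking $\lambda=\sqrt t$ gives runtime $O(t)$ with probability at least $1-e^{-\sqrt t}$. Taking $\lambda=c\ln n$, for any constant $c$, gives runtime $O(t+\sqrt t\log n)$ with probability at least $1-n^{-c}$, and this runtime is $O(t)$ once $t\ge\log^2n$.

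\appendix
\bigskip
\centerline{\LARGE\bf Appendix}

\section{Proof of Lemma \ref{lem:degree}}\label{app:degree}

We first show that the algorithm of Section \ref{sec:alg} never leaves a vertex of large degree free. A property of this kind is enforced explicitly in \cite{NS13}; here it follows from the capacities.

\begin{claim}\label{cl:free}
Suppose that the algorithm has received at most $\tau$ insertions, where $\tau\ge1$. Then, between updates, every free vertex has degree less than $14\sqrt\tau$.
\end{claim}
\begin{proof}
Let $v$ be free. Each neighbor $w$ of $v$ is matched, in an epoch of weight $8^{\ell_w-1}$, and $(v,w)\in B_v[\ell_w]$. If this weight is at most $\sqrt\tau$, then the bucket has capacity at most $8\sqrt\tau$. Such buckets of $v$ hold at most $\frac87\cdot8\sqrt\tau<10\sqrt\tau$ edges in total. By Observation \ref{ob:weights}(2), at most $2\sqrt\tau$ alive epochs have weight greater than $\sqrt\tau$, and they account for at most $4\sqrt\tau$ further neighbors.
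\end{proof}

\head{The subgraph.}
We use the marking rule of \cite{Sol18}, which has been applied to dynamic approximate matching in \cite{GSSU22,BK22}. Let $\tau\ge1$ be the number of insertions into $G$ so far, and let $D$ be the power of two with $16\sqrt\tau\le D<32\sqrt\tau$. Each vertex $v$ \emph{marks} $\min\{\deg_G(v),D\}$ arbitrary incident edges, and $H$ consists of the edges marked by both endpoints. A mark stays on its edge until the edge is deleted from $G$.

Each vertex keeps the number of its marks and a doubly linked list of the incident edges that it has not marked. An edge deleted from $G$ is at once deleted from $H$, if it is there. After an update that leaves $D$ unchanged, each endpoint of the updated edge has to mark at most one more edge, which takes constant time. When $D$ doubles, we scan a list of all edges of $G$ and add the missing marks in $O(\tau)$ time. The values of $\tau$ at these scans grow geometrically, so they take $O(t)$ time in total. An edge is inserted into $H$ when it receives its second mark. The space used is $O(n+m)$.

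\head{Property (1).}
An edge enters $H$ at most once, and leaves $H$ only when it leaves $G$. Hence $H$ has undergone at most $\tau$ insertions at any time, and at most $t$ updates in the end. The marking does not look at the matching, and all degrees in $H$ are at most $D<32\sqrt t$.

\head{Property (2).}
The matching is maximal in $H$, so it suffices to find a matched endpoint for each edge of $G$ outside $H$. Such an edge has an endpoint $v$ that did not mark it, so $v$ has marked $D$ other edges. Each of these belongs to $H$ unless its other endpoint has degree greater than $D$ in $G$, and there are at most $2\tau/D\le\sqrt\tau/8$ vertices of such degree. Thus
\[
\deg_H(v)~\ge~16\sqrt\tau-\sqrt\tau/8~>~14\sqrt\tau,
\]
and $v$ is matched by Claim \ref{cl:free}. \qed

\section{Storing the Buckets in Linear Space}\label{app:space}

Let $d_v$ be the degree of $v$ in the graph on which the algorithm is run. We keep an integer $k_v$ with $d_v\le k_v\le4d_v$. The buckets $B_v[i]$ with $i<k_v$ are stored in an array of length $k_v$, and the edges of all other buckets of $v$ share one additional list. This takes $O(1+d_v)$ space for $v$, and $O(n+m)$ space overall. (Epochs and samples belong to the analysis only, and are not stored.)

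Sharing a list does not affect the time bounds. A bucket with $i\ge k_v$ is never full, because $8^i>i\ge d_v$, so Step 2 of $\drain$ need not examine it. A call $\setlvl(v,j)$ needs the shared list only if $\max\{\ell_v,j\}\ge k_v$. It can then scan the entire list, whose length is at most $d_v\le\max\{\ell_v,j\}$, within the time allowed in Lemma \ref{lem:cost}.

When an update violates $d_v\le k_v\le4d_v$, we set $k_v\leftarrow2d_v$ and rebuild the lists of $v$ before calling $\drain$. This takes $O(1+d_v)$ time. Since the previous rebuild of $v$ (or since the start, when $k_v=d_v=0$), its degree has more than doubled or more than halved, so there have been $\Omega(1+d_v)$ updates incident on $v$. All rebuilds together therefore take $O(t)$ time.

\end{document}
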